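# A short proof of Michalak's theorem on Reeb graphs of Morse functions on circle bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the circle bundle of Euler number $\pm1$ over a closed orientable surface of genus $g\ge1$. Michalak proved that every simple Morse function on $M$ with the fewest critical points has a tree as its Reeb graph, while two more critical points allow the maximal cycle rank $g$. We give an elementary proof of his full theorem, including the computation of the invariant $\Omega_{2g}(\pi_1M)$. The obstruction comes from a rank count in the first homology of the base. The two Morse functions needed are given by formulas.

## 1. The theorem

Throughout, $\Sigma$ is a closed oriented surface of genus $g\ge1$, the map $p\colon M\to\Sigma$ is the oriented circle bundle of Euler number $\pm1$, and $G=\pi_1M$.

A Morse function $f$ is *simple* if its critical points have distinct values. Its *Reeb graph* $\mathcal R(f)$ is obtained by collapsing each component of each level set to a point. The vertices are the components that contain critical points. We write $\beta_1$ for the first Betti number of a graph and $\Delta_k$ for its number of vertices of degree $k$. The *corank* of a group is the largest rank of a free quotient.

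A presentation $P=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$ has *deficiency* $n-m$, and $\operatorname{def}G$ is the largest deficiency of a finite presentation of $G$. Following [M1], let $\Omega(P)$ be the least positive integer $\omega$ such that $r_i$ can be written as a word in $x_1,\dots,x_{\omega+i-1}$ for all $1\le i\le\min(n-\omega,m)$. Let $\Omega_n(G)$ be the minimum of $\Omega(P)$ over presentations of $G$ with $n$ generators and deficiency $\operatorname{def}G$, or $\infty$ if there is no such presentation.

**Theorem** (Michalak [M1, Theorem 1.1]).

1. *$\operatorname{corank}G=g$ and $\Omega_{2g}(G)=2g$.*
2. *The minimum number of critical points of a Morse function on $M$ is $4g+2$. For every simple Morse function $f$ attaining it, $\mathcal R(f)$ is a tree and $\Delta_2(\mathcal R(f))=4g$.*
3. *There is a simple Morse function $f'$ on $M$ with $4g+4$ critical points such that $\beta_1(\mathcal R(f'))=g$ and $\Delta_2(\mathcal R(f'))=2g+2$.*

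### Previous work and what is new

The only earlier proof I know is the one in [M1]. What is new here is the proof, which replaces each of the four main steps of [M1].

| Step | In [M1] | Here |
|---|---|---|
| Every relator involves every generator | Weidmann's theorem that all generating $2g$-tuples of $G$ are Nielsen equivalent [BDW, Theorem A.1], Magnus's Freiheitssatz, and free indecomposability of $\pi_1\Sigma$ | A rank count in $H_1(\Sigma)$ (Lemma 1) |
| The minimum is $4g+2$ | The Heegaard genus computation of Boileau and Zieschang [BZ] | The function $\sqrt u\cos\theta$ (Lemma 2) |
| Construction of $f'$ | A genus $2g+1$ Heegaard diagram, Waldhausen's rigidity theorem to identify the manifold, and a reordering of handles | The function $u+\varepsilon\sum\rho_j\cos\theta_j$ (Lemma 3) |
| From presentations to Reeb graphs | Reduction of the Reeb graph to canonical form [M2, Proposition 4.7] | Comparing the lowest and highest vertices of a cycle |

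None of the theorems in the middle column is used below.

Several of the ingredients are known. It is classical that subgroups of $\pi_1\Sigma$ with fewer than $2g$ generators are free; see the introduction of [AO]. Lemma 1(a) is the standard deficiency argument of Epstein [E]. The function in Lemma 2 is a formula for the known horizontal Heegaard splitting of $M$; see [BZ] and [AIM, §4]. Lemma 3 uses the usual perturbation of a Morse–Bott function, as in [BH]. The observation about the extreme vertices of a cycle appears in [M2, §3]. What we need from these sources is proved below.

## 2. Standard facts

The homotopy sequence of the bundle shows that $M$ is aspherical and that $p_*\colon G\to\pi_1\Sigma$ is onto. The kernel is generated by the class of the fibre, which is central because the bundle is oriented. Since $M$ is orientable, Poincaré duality gives
$$b_2(M)=b_1(M)\ge 2g. \tag{1}$$

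We quote two textbook facts about free groups.

- **(F1)** The fundamental group of a connected noncompact surface is free [S, §4.2.2].
- **(F2)** Any $k$ elements that generate a free group of rank $k$ form a free basis [LS, Proposition I.2.7].

Now let $f$ be a simple Morse function on $M$ with $N$ critical points, exactly one of index $0$ and exactly one of index $3$. We recall three facts, with their reasons.

**(R1) Presentations.** The nonempty sublevel sets of $f$ are connected. By van Kampen's theorem, passing a point of index $1$ adds a generator to the fundamental group of the sublevel set. Passing a point of index $2$ adds a relator, which is a word in the generators added *so far*. The maximum changes nothing. Thus $f$ gives a presentation of $G$.

**(R2) Degrees** (Reeb [R]). The two extrema give vertices of degree $1$. Passing a point of index $1$ replaces two discs in the level surface by a tube, so the one or two components containing the discs become a single component. Hence a vertex of index $1$ has one upward edge and one or two downward edges. For index $2$ the directions are reversed.

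So $\mathcal R(f)$ has $N=2+\Delta_2+\Delta_3$ vertices and $(2+2\Delta_2+3\Delta_3)/2$ edges. It follows that $\beta_1=\Delta_3/2$, and therefore
$$\Delta_2=N-2-2\beta_1. \tag{2}$$

**(R3) Cycles** (cf. [KMS]). Each closed edge of $\mathcal R(f)$ lifts to a path in $M$ along a gradient line. Lifts of consecutive edges can be joined inside the level component over their common vertex, which is path connected. Hence $G$ maps onto the free group $\pi_1\mathcal R(f)$, and $\beta_1(\mathcal R(f))\le\operatorname{corank}G$.

## 3. The obstruction

**Lemma 1.** *Let $\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$ be a presentation of $G$.*

*(a) We have $m\ge n$.*

*(b) If $m=n=2g$, then every relator involves every generator.*

*Proof.* (a) Let $X$ be the presentation $2$-complex. Attaching cells of dimension at least $3$ turns $X$ into a $K(G,1)$, which is homotopy equivalent to $M$. So $b_2(X)\ge b_2(M)=b_1(M)=b_1(X)$, and
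$$m-n=\chi(X)-1=b_2(X)-b_1(X)\ge0.$$

(b) Omit any one generator. Let $y_1,\dots,y_{2g-1}\in\pi_1\Sigma$ be the images of the others under $p_*$, and let $H$ be the subgroup they generate. The images of all $2g$ generators span $H_1(\Sigma;\mathbb Z)\cong\mathbb Z^{2g}$, so they form a basis of it. The image of $H$ in $H_1(\Sigma;\mathbb Z)$ therefore has rank exactly $2g-1$.

In particular, $H$ has infinite index in $\pi_1\Sigma$. The corresponding covering surface is noncompact, so $H$ is free by (F1). Its rank is $2g-1$, because it has $2g-1$ generators and maps onto $\mathbb Z^{2g-1}$. By (F2), the elements $y_1,\dots,y_{2g-1}$ form a free basis of $H$.

A relator that avoids the omitted generator gives a relation among the $y_i$, so it is freely trivial. Deleting it leaves a presentation of $G$ with fewer relators than generators. This contradicts (a). ∎

## 4. Two Morse functions

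Stand $\Sigma$ upright in $\mathbb R^3$ in the usual way, with its $g$ holes one above another, and let $u$ be the height function. It is a Morse function with one minimum $a_0$, saddles $a_1,\dots,a_{2g}$ and one maximum $a_{2g+1}$. We normalise it so that
$$0=u(a_0)<u(a_1)<\dots<u(a_{2g+1}).$$
The level through the middle of the $i$-th hole consists of two circles. Let $C_i$ be the left one. Then $\Sigma\setminus(C_1\cup\dots\cup C_g)$ is connected.

We regard functions on $\Sigma$ also as functions on $M$, by composing with $p$.

**Lemma 2.** *There is a simple Morse function $f_0$ on $M$ with $4g+2$ critical points.*

*Proof.* By the Morse lemma, there is a complex coordinate $z$ on a disc $D$ around $a_0$ in which $u=|z|^2$. The bundle of Euler number $\pm1$ is built from two pieces:

- $D\times S^1$, with coordinates $(z,w)$, where $|w|=1$;
- $(\Sigma\setminus\{a_0\})\times S^1$, with coordinates $(x,e^{i\theta})$.

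They are glued over $D\setminus\{a_0\}$ by $e^{i\theta}=(z/|z|)^{\pm1}w$. Replacing $z$ by $\bar z$ if necessary, we may take the exponent to be $+1$. Define
$$f_0=\operatorname{Re}(zw)\ \text{ on the first piece},\qquad f_0=\sqrt{u(x)}\,\cos\theta\ \text{ on the second}.$$
On the overlap $\sqrt u\,e^{i\theta}=zw$, so $f_0$ is well defined and smooth.

On the first piece, $f_0$ is a nonzero real-linear function of $z$ for each $w$, so it has no critical points there. On the second piece, $df_0=0$ exactly when $\sin\theta=0$ and $du=0$. The critical points are therefore $(a_j,\pm1)$ for $1\le j\le 2g+1$.

At $(a_j,\pm1)$ the Hessian is block diagonal, with nonsingular blocks $\pm\operatorname{Hess}(u)/(2\sqrt u)$ and $\mp\sqrt u$. The $4g+2$ critical values $\pm\sqrt{u(a_j)}$ are distinct. ∎

**Lemma 3.** *There is a simple Morse function $f'$ on $M$ with $4g+4$ critical points, exactly one of index $0$ and exactly one of index $3$, such that $\beta_1(\mathcal R(f'))\ge g$.*

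*Proof.* For $0\le j\le 2g+1$, choose disjoint open discs $D_j\ni a_j$ that miss the circles $C_i$. Trivialise the bundle over $D_j$, with fibre angle $\theta_j$. Let $\rho_j$ be a smooth function with compact support in $D_j$ that equals $1$ on an open neighbourhood $U_j$ of $a_j$. For small $\varepsilon>0$ put
$$f'=u+\varepsilon\sum_{j=0}^{2g+1}\rho_j\cos\theta_j .$$

On the compact set $M\setminus\bigcup_j p^{-1}(U_j)$ we have $du\ne0$. So $f'$ has no critical points there when $\varepsilon$ is small.

Over $U_j$ we have $f'=u(x)+\varepsilon\cos\theta_j$. This function has exactly two critical points, both nondegenerate. Their values are $u(a_j)-\varepsilon$ and $u(a_j)+\varepsilon$, and their indices are $\operatorname{ind}a_j$ and $\operatorname{ind}a_j+1$. For small $\varepsilon$ all $4g+4$ critical values are distinct. Exactly one critical point has index $0$, and exactly one has index $3$.

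Near the torus $T_i=p^{-1}(C_i)$ we have $f'=u$. So $T_i$ is a component of a level set of $f'$, and it contains no critical point. The complement of $T_1\cup\dots\cup T_g$ is a circle bundle over a connected surface, so it is connected. The tori thus give $g$ distinct interior points of edges of $\mathcal R(f')$ whose removal leaves the graph connected. Hence $\beta_1(\mathcal R(f'))\ge g$. ∎

## 5. Proof of the theorem

**Part 2.** By (1) and the Morse inequalities, a Morse function on $M$ has at least $1,\,2g,\,2g,\,1$ critical points of index $0,1,2,3$ respectively. By Lemma 2 the minimum total is $4g+2$. A simple Morse function $f$ attaining it has exactly these numbers of critical points. By (R1), it gives a presentation of $G$ with $2g$ generators and $2g$ relators.

Suppose that $\mathcal R(f)$ contains a cycle. The lowest vertex of the cycle has two upward edges, so it has index $2$ by (R2). The highest vertex has two downward edges, so it has index $1$. By (R1), the relator added at the lowest vertex does not involve the generator added at the highest. This contradicts Lemma 1(b). So $\mathcal R(f)$ is a tree, and (2) gives $\Delta_2(\mathcal R(f))=4g$.

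**The invariant $\Omega_{2g}$.** As just shown, $f_0$ gives a presentation of $G$ with $2g$ generators and $2g$ relators. By Lemma 1(a), $\operatorname{def}G=0$. So $\Omega_{2g}(G)$ is the minimum of $\Omega(P)$ over the nonempty set of such presentations $P$.

For each of them, $\Omega(P)\le 2g$ by definition. If $\Omega(P)<2g$, then $r_1$ can be written without $x_{2g}$, contrary to Lemma 1(b). Hence $\Omega_{2g}(G)=2g$.

**The corank and part 3.** Suppose that $G$ maps onto a free group $F_r$ of rank $r\ge2$. Since $F_r$ has trivial centre, the map kills the fibre and factors through $\pi_1\Sigma$. The resulting epimorphism $\pi_1\Sigma\to F_r$ is induced by a map from $\Sigma$ to a wedge of $r$ circles.

Pulling back first cohomology gives an $r$-dimensional subspace of $H^1(\Sigma;\mathbb Q)$ on which the cup product vanishes. The cup product is nondegenerate on the $2g$-dimensional space $H^1(\Sigma;\mathbb Q)$, so $r\le g$. As $g\ge1$, this shows that $\operatorname{corank}G\le g$.

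Lemma 3 and (R3) now give
$$g\le\beta_1(\mathcal R(f'))\le\operatorname{corank}G\le g,$$
so equality holds throughout. Finally, (2) gives
$$\Delta_2(\mathcal R(f'))=(4g+4)-2-2g=2g+2.$$
This completes parts 1 and 3. ∎

**Remark.** Lemma 1 and the argument excluding cycles use only that $M$ is a closed, connected, orientable, aspherical $3$-manifold whose fundamental group maps onto $\pi_1\Sigma$. So on any such manifold, every simple Morse function with $4g+2$ critical points has a tree as its Reeb graph. The value of the Euler number is needed only in Lemma 2, to show that such a function exists.
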